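\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{CorB}{Corollary B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\clC}{\widehat{\C}}
\newcommand{\bd}{\partial}

\begin{document}

\title{Sullivan's theorem for Newton maps of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every simple zero of an entire function $g$ is a critical value of its Newton map, so the no wandering domains theorem for maps with finitely many singular values rarely applies to Newton's method. We show that the zeros need not be counted. If the asymptotic values of the Newton map and its values at the zeros of $g''$ form a finite set, then there are no wandering domains, and every cycle of Baker domains is doubly parabolic and contains a point of that set. If the set is bounded, then there are no escaping wandering domains. Nothing is assumed about the growth of $g$, the number of poles or the orbits of the singular values. The results follow from a theorem on meromorphic maps with fixed critical points of bounded degree. They exclude wandering domains for Newton's method applied to any function of finite order with finitely many inflection points, to Bessel functions of any complex order, and to any function asymptotic to the sine.
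\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Newton's method for an entire function $g$ consists in iterating the meromorphic map
\[
N_g(z)=z-\frac{g(z)}{g'(z)}.
\]
We always assume that $N_g$ is transcendental. To know how the method can fail on an open set of starting points, one has to know which Fatou components $N_g$ has besides the basins of the zeros of $g$.

For a transcendental meromorphic map $f\colon\C\to\clC$ we write $F(f)$ for the Fatou set and $J(f)=\clC\setminus F(f)$ for the Julia set; see \cite{survey} for the basic theory. Given a Fatou component $U$, let $U_n$ be the component containing $f^n(U)$. If the $U_n$ are pairwise distinct, $U$ is a \emph{wandering domain}. A periodic component in which a subsequence of the iterates tends to $\infty$ is a \emph{Baker domain}. A simply connected Baker domain is \emph{doubly parabolic} if its return map is modelled on a translation of the whole plane (see Section~\ref{sec:proofs}). The \emph{singular set} $S(f)$ is the closure in $\C$ of the set of finite critical and asymptotic values. The finite points of its forward orbit form the \emph{postsingular set} $P(f)$.

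Sullivan \cite{sullivan} proved that rational maps have no wandering domains. His theorem holds for transcendental maps with finite $S(f)$ \cite{EL,GK,BKL}, and entire maps with bounded $S(f)$ have no wandering domains in which the iterates tend to $\infty$ \cite{EL}. But the formula
\begin{equation}\label{eq:N'}
N_g'=\frac{g\,g''}{(g')^2}
\end{equation}
shows that $S(N_g)$ is unbounded as soon as $g$ has infinitely many simple zeros. Newton maps can indeed have wandering domains, see \cite{FF}.

Wandering domains have been excluded for several special classes of Newton maps. Bergweiler \cite{bergweiler-N} treated a class of maps of finite order with finitely many poles, containing $N_g$ when $g'=pe^q$ for polynomials $p,q$; see also \cite{stallard}. Bergweiler and Terglane \cite{BT} treated solutions of certain differential equations, such as the Newton map $z-\tan z$ of the sine. Bara\'nski, Fagella, Jarque and Karpi\'nska proved the following two results.

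\begin{lem}[{\cite[Theorem B]{BFJK}}]\label{lem:BFJK-B}
If $z$ lies in a Fatou component $U$ of a transcendental meromorphic map $f$, then $\dist(P(f),U_n)/\dist(f^n(z),\bd U_n)\to0$ as $n\to\infty$.
\end{lem}

\begin{prop}[{\cite[Theorem D]{BFJK}}]\label{prop:BFJK-D}
Let $g(z)=ae^z+bz+c$ with $ab\ne0$. If the orbit of the asymptotic value $-c/b$ stays at a positive distance from $J(N_g)$, then $N_g$ has no wandering domains.
\end{prop}

Recently Ye \cite{Ye1} found a proof of Sullivan's theorem by hyperbolic area, which also covers entire maps whose singular set is bounded and accumulates only in the Fatou set. The method shows that orbits in wandering domains are unbounded \cite{PRW,DPU,Ye2}, and it gives new proofs of the classical no wandering domains theorems \cite{Ye2}. It is announced in \cite{PRW} that a wandering domain of an entire map has a limit function in the derived set of the singular set. For a Newton map with infinitely many simple roots such a statement would not exclude escaping wandering domains, because the roots themselves accumulate at $\infty$.

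The aim of this paper is to remove the roots from the singular set. Let $V(g)$ be the closure in $\C$ of the set
\[
\{\text{finite asymptotic values of }N_g\}\cup\bigl(\{N_g(c): g''(c)=0\}\cap\C\bigr).
\]
We call its points the \emph{free singular values} of $N_g$.

\begin{ThmA}
Let $g$ be an entire function.
\begin{enumerate}[\rm(a)]
\item If $V(g)$ is finite, then $N_g$ has no wandering domains, and every cycle of Baker domains is doubly parabolic and contains a point of $V(g)$.
\item If $V(g)$ is bounded, then $N_g$ has no wandering domain in which the iterates tend to $\infty$, and every invariant Baker domain is doubly parabolic and contains a point of $V(g)$.
\end{enumerate}
\end{ThmA}

In particular, Proposition~\ref{prop:BFJK-D} holds without the hypothesis on the orbit of $-c/b$. The classical convergence test for polynomials also carries over to entire functions.

\begin{CorB}
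Suppose that $g$ has a zero, that $V(g)$ is finite, and that Newton's method converges to a zero of $g$ from every point of $V(g)$. Then it converges to a zero of $g$ from every point of $F(N_g)$, which is an open dense subset of $\C$.
\end{CorB}

Theorem~A is a case of a result on general meromorphic maps, in which more critical points may be disregarded.

\begin{defn}\label{def:free}
An invariant attracting Fatou component $B$ of $f$ is a \emph{$(d,R)$-basin} if $B$ is simply connected, $f\colon B\to B$ is proper of degree at most $d$, and all critical points in $B$ lie within distance $R$ of the fixed point in the hyperbolic metric of $B$.

A closed set $V\subset\C$ is a \emph{free singular set} for $f$ if it contains all finite asymptotic values and there are $d\ge2$ and $R\ge0$ such that every critical point $c$ with $f(c)\in\C\setminus V$
\begin{enumerate}[\rm(i)]
\item is a fixed point of local degree at most $d$, or
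\item lies in a $(d,R)$-basin.
\end{enumerate}
If (i) holds for all such $c$, we say that $V$ is \emph{reduced}.
\end{defn}

Let $V'$ be the set of accumulation points of $V$ in $\clC$. For a wandering or Baker domain $U$, let $\Lambda(U)$ be the set of accumulation points in $\clC$ of the orbit of a point of $U$. It does not depend on the point and is a compact subset of $J(f)$.

\begin{ThmC}
Let $V$ be a free singular set for a transcendental meromorphic map $f$. Let $U$ be a Fatou component such that $U_n$ is simply connected for all $n\ge0$.
\begin{enumerate}[\rm(a)]
\item If $U$ is wandering, then $\Lambda(U)\cap V'\ne\emptyset$.
\item If $U$ is a Baker domain and $\Lambda(U)\cap V'=\emptyset$, then $U$ is doubly parabolic and its cycle contains a point of $V$.
\end{enumerate}
\end{ThmC}

All Fatou components of Newton maps of entire functions are simply connected \cite{BFJK-conn}, so for these maps the hypothesis on $U_n$ is no restriction.

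The next result needs no assumption on $g$. It shows that, for wandering domains, the roots can also be removed from Lemma~\ref{lem:BFJK-B}. Let $P_0(g)$ be the closure in $\C$ of the set of finite points in the forward orbit of $V(g)$.

\begin{ThmD}
If $g$ is entire and $z$ lies in a wandering domain $U$ of $N_g$, then
\[
\frac{\dist(P_0(g),U_n)}{\dist(N_g^n(z),\bd U_n)}\to0\qquad\text{as }n\to\infty.
\]
\end{ThmD}

Finally, we give classes of functions to which the results apply.

\begin{ThmE}
Let $g$ be an entire function of finite order satisfying one of the following conditions:
\begin{enumerate}[\rm(a)]
\item $g''/g$ has finitely many zeros;
\item $g''+A_1g'+A_0g=0$, where $A_1$ and $A_0\not\equiv0$ are rational and $A_1^2/A_0$ vanishes at $\infty$;
\item $g(z)=\sin z+o(e^{|\operatorname{Im}z|})$ as $z\to\infty$.
\end{enumerate}
Then $N_g$ has a finite free singular set. Hence it has no wandering domains and only finitely many Baker domains, all doubly parabolic.
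\end{ThmE}

Case (a) contains all solutions of $g''=pe^q$ with polynomials $p\not\equiv0$ and $q$. Case (b) contains $z^{-\nu}J_\nu(z)$ for every $\nu\in\C$. Case (c) contains $\sin z+\int_{-1}^1k(t)e^{izt}\,dt$ for every $k\in L^1(-1,1)$.

The proof of Theorem~C has two parts. The first is Ye's area argument, applied in the plane punctured at the fixed critical points. This surface can have infinite area, so no contradiction results. What we extract instead is that, after rescaling, the fixed critical points accumulate on the whole boundary of a limit of the wandering domains. The second part, which is the main new ingredient, shows that $f$ cannot move a domain surrounded in this way off itself. It rests on a lower bound for $|f'|$ (Lemma~\ref{lem:key}), obtained from the fact that $(f(z)-z)^{d-1}/f'(z)$ has no poles at the fixed critical points.

\section{Preliminaries and tools}\label{sec:prelim}

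We write $\D(z,r)$ for Euclidean discs, $\D=\D(0,1)$, $\HH$ for the upper half-plane, $\dist$ for Euclidean distance (with $\dist(\cdot,\emptyset)=\infty$) and $dA$ for Euclidean area. Hyperbolic metrics have curvature $-1$, and $\rho_\Omega$ is the density of the metric of $\Omega$. For a closed set $X\subset\clC$ with at least three points put
\[
\lambda_X=\rho_{\clC\setminus X},\qquad \area_X(K)=\int_{K\setminus X}\lambda_X^2\,dA,
\]
where the density is taken on each component. If closed sets $X_k$ increase and their union is dense in $X$, then $\lambda_{X_k}$ increases to $\lambda_X$ outside $X$.

If $\varphi$ is univalent on $\D$, then by Koebe's theorem and the Schwarz lemma
\begin{equation}\label{eq:koebe}
\tfrac14(1-|\zeta|^2)|\varphi'(\zeta)|\le\dist(\varphi(\zeta),\bd\varphi(\D))\le(1-|\zeta|^2)|\varphi'(\zeta)|.
\end{equation}
We also use the following classical facts \cite{duren,pommerenke}. Univalent functions belong to the Hardy space $H^p$ for $p<1/2$. A function in $H^p$ which is not identically zero has finite non-zero radial limits almost everywhere. The finite radial limits of a univalent $\varphi$ lie in $\bd\varphi(\D)$. Any disc centred on $\bd\varphi(\D)$ contains the limits along a set of radii of positive measure, since harmonic measure in a simply connected domain has full support.

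Throughout this section $f$ is a transcendental meromorphic map.

\begin{lem}\label{lem:proper}
Let $D\subset\C$ be a simply connected domain containing no asymptotic value of $f$. If a component $T$ of $f^{-1}(D)$ contains finitely many critical points, then $f\colon T\to D$ is proper.
\end{lem}

\begin{proof}
Let $E$ be the finite set of critical values of $f|_T$. As there are no asymptotic values, $f|_T$ is a covering over $D\setminus E$, and each component of the preimage of a small disc about a point of $E$ is mapped onto that disc like a finite power. All but finitely many of these powers equal one. So the monodromy group is generated by finitely many permutations of a fibre, each moving finitely many points. It acts transitively, hence the fibre is finite, and the lemma follows.
\end{proof}

The next lemma is our main tool.

\begin{lem}\label{lem:key}
Let $d\ge2$ and $m=2d+1$. There is $\kappa=\kappa(d)>0$ with the following property. Let $w_0=f(z_0)\in\C$ and $0<r,s\le|z_0-w_0|$, and put $D=\D(w_0,r)$. Suppose that
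\begin{enumerate}[\rm(i)]
\item $D$ contains no asymptotic value, and every critical point in $f^{-1}(D)$ is a fixed point of local degree at most $d$;
\item there are points $p_1,\dots,p_m$ with $f(p_k)\notin D$, $|p_k-z_0|\le s$, and $|p_k-p_l|\ge s/(4m)$ for $k\ne l$.
\end{enumerate}
Then $|f'(z_0)|\ge\kappa r/s$.
\end{lem}

\begin{proof}
Put $\ell=|z_0-w_0|$ and let $T$ be the component of $f^{-1}(D)$ containing $z_0$. The critical points in $T$ are fixed, so they lie in the bounded set $D$ and are finite in number. By Lemma~\ref{lem:proper}, $f\colon T\to D$ is proper. Its degree may be arbitrarily large.

At a critical point in $T$, the function $z-f(z)$ vanishes and $f'$ has a zero of order at most $d-1$. Also $p_k\notin T$. Therefore
\[
Q(z)=\frac{(z-f(z))^{2d-2}}{f'(z)^2\prod_{k=1}^m(z-p_k)}
\]
is holomorphic in $T$. Counting preimages with multiplicity, define
\[
u(w)=\sum_{z\in T,\ f(z)=w}|Q(z)|,\qquad w\in D.
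\]
The function $u$ is continuous, and it is subharmonic outside the finite set of critical values. Hence it is subharmonic in $D$. The mean value inequality and a change of variables give
\begin{equation}\label{eq:mean}
\pi r^2|Q(z_0)|\le\int_Du\,dA=\int_T|Q||f'|^2\,dA=\int_T\frac{|z-f(z)|^{2d-2}}{\prod_k|z-p_k|}\,dA(z).
\end{equation}
Write $z=z_0+sx$ and $p_k=z_0+sx_k$. For $z\in T$ we have $|z-f(z)|\le s|x|+\ell+r\le\ell(|x|+2)$. So the right-hand side of \eqref{eq:mean} is at most
\[
\ell^{2d-2}s^{2-m}\int_\C\frac{(|x|+2)^{2d-2}}{\prod_k|x-x_k|}\,dA(x).
\]
The points $x_k$ lie in $\overline\D$ and are $1/(4m)$-separated, and the integrand is $O(|x|^{-3})$ at infinity. Thus the last integral is bounded by a constant $I$ depending only on $d$. On the other hand, $z_0$ is not fixed, so $f'(z_0)\neq0$ and
\[
|Q(z_0)|\ge\ell^{2d-2}s^{-m}|f'(z_0)|^{-2}.
\]
The lemma follows with $\kappa=\sqrt{\pi/I}$.
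\end{proof}

We apply this estimate in the following situation. Let $r_j\le1$ tend to $1$, and let $\Phi_j$ and $\Psi_j=f\circ\Phi_j$ be univalent maps from $\D(0,r_j)$ to $\C$. Write
\begin{equation}\label{eq:norm}
\Phi_j=a_j+s_j\alpha_j,\qquad\Psi_j=b_j+t_j\beta_j,
\end{equation}
where $a_j,b_j,s_j,t_j\in\C$, and $\alpha_j,\beta_j$ vanish at $0$ and have derivative $1$ there. After passing to a subsequence, $\alpha_j$ and $\beta_j$ converge locally uniformly to univalent maps $\alpha$ and $\beta$ of $\D$.

\begin{prop}\label{prop:rigid}
In this situation, let $Y\subset\C$ contain a reduced free singular set for $f$. Suppose that
\begin{enumerate}[\rm(i)]
\item $\Phi_j(\D(0,r_j))\cap\Psi_j(\D(0,r_j))=\emptyset$ for all $j$;
\item every $x\in\bd\alpha(\D)$ is the limit of a sequence $(x_j)$ such that, for large $j$, the point $p=a_j+s_jx_j$ satisfies $f(p)\in\{p,\infty\}\cup Y$.
\end{enumerate}
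Then $\dist(b_j+t_jy,Y)=o(|t_j|)$ for every $y\in\bd\beta(\D)$. Here boundaries are taken in $\C$.
\end{prop}

\begin{proof}
Suppose not. Passing to a subsequence, we find $y\in\bd\beta(\D)$ and $\eta>0$ with
\begin{equation}\label{eq:gap}
\D(b_j+t_jy,2\eta|t_j|)\cap Y=\emptyset\qquad\text{for all }j.
\end{equation}
By (i) and Koebe's one-quarter theorem, $|s_j|,|t_j|\le5|a_j-b_j|$ for large $j$. So we may assume that
\[
\frac{\Phi_j-\Psi_j}{a_j-b_j}\to\delta:=1+q\alpha-q'\beta
\]
for some $q,q'\in\C$. The function $\delta$ lies in $H^{1/4}$, and $\delta(0)=1$. Hence there is a radius of $\D$ along which $\alpha$ has a finite limit, $\beta$ has a limit in $\D(y,\eta)$, and $\delta$ has a non-zero limit. Put $\tau(\zeta)=\dist(\alpha(\zeta),\bd\alpha(\D))$. There is $\mu\in(0,\min(\eta,1/4))$ such that all $\zeta$ near the end of this radius satisfy
\[
|\delta(\zeta)|>20\mu,\qquad|\beta(\zeta)-y|<\eta,\qquad3\tau(\zeta)<\mu.
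\]

Fix such a point $\zeta$ and write $\tau=\tau(\zeta)$. For large $j$ we apply Lemma~\ref{lem:key} with
\[
z_0=\Phi_j(\zeta),\qquad w_0=\Psi_j(\zeta),\qquad r=\mu|t_j|,\qquad s=3\tau|s_j|.
\]
Since $|z_0-w_0|\ge20\mu|a_j-b_j|$, we have $r,s\le|z_0-w_0|/4$. By \eqref{eq:gap}, the disc $D=\D(w_0,r)$ misses $Y$. This gives hypothesis (i) of the lemma.

Every circle about $\alpha(\zeta)$ with radius in $[\tau,2\tau]$ meets the connected set $\clC\setminus\alpha(\D)$. It also meets $\alpha(\D)$, because this domain contains $\D(0,1/4)$ and $2\tau<1/4$. So it meets $\bd\alpha(\D)$. Choose points of $\bd\alpha(\D)$ at the distances $(1+k/m)\tau$ from $\alpha(\zeta)$, for $k=1,\dots,m$. They are $\tau/m$-separated. For large $j$, assumption (ii) therefore gives $s/(4m)$-separated points $p_1,\dots,p_m\in\D(z_0,s)$ with $f(p_k)\in\{p_k,\infty\}\cup Y$. As $D$ misses $\D(z_0,s)$ and $Y$, we have $f(p_k)\notin D$. This is hypothesis (ii) of the lemma.

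We conclude that
\[
\frac{|t_j\beta_j'(\zeta)|}{|s_j\alpha_j'(\zeta)|}=|f'(z_0)|\ge\frac{\kappa\mu|t_j|}{3\tau|s_j|}.
\]
Let $j\to\infty$ and use \eqref{eq:koebe} for $\alpha$ and then for $\beta$. This gives
\[
\frac{\kappa\mu}{3}\le\frac{\tau|\beta'(\zeta)|}{|\alpha'(\zeta)|}\le(1-|\zeta|^2)|\beta'(\zeta)|\le4\dist(\beta(\zeta),\bd\beta(\D)).
\]
The right-hand side tends to $0$ along the chosen radius, while $\mu$ does not depend on $\zeta$. This is a contradiction.
\end{proof}

The following area estimate is a variant of \cite[Lemma 4.1]{Ye1}; see also \cite{PRW,DPU}. We include the proof, which follows those papers.

\begin{lem}\label{lem:area}
Let $X_0\subset\clC$ be a finite set with at least three points, one of them $\infty$. Let $V\subset\C$ be closed and let $O\subset\clC$ be an open set containing $V'$. There is $C<\infty$ such that, for every closed set $X\supset X_0$,
\[
\int_{\C\setminus(O\cup X\cup V)}(\lambda_{X\cup V}^2-\lambda_X^2)\,dA\le C.
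\]
\end{lem}

\begin{proof}
By approximation and Fatou's lemma, we may assume that $X$ is finite. Choose a compact set $L\subset O$ whose interior contains $V'$. Then $E=V\setminus L$ is finite. Put $X^*=X\cup E$. By the Gauss--Bonnet formula, $\int(\lambda_{X^*}^2-\lambda_X^2)\,dA\le2\pi\#E$.

Let $u=\log(\lambda_{X^*\cup L}/\lambda_{X^*})\ge0$, so that $\Delta u=\lambda_{X^*\cup L}^2-\lambda_{X^*}^2\ge0$. The metric $\lambda_{X^*}\ge\lambda_{X_0}$ dominates a fixed multiple of the spherical metric. If a point is at $\lambda_{X^*}$-distance at least $t$ from $L\setminus X^*$, then $u\le\log\coth(t/2)$ there, by the Schwarz lemma in the universal cover. Thus $u$ is bounded on compact subsets of $\clC\setminus L$, uniformly in $X$. In particular it extends to a subharmonic function on $\clC\setminus L$. Fix a smooth $\chi\ge0$ with compact support in $\clC\setminus L$ and equal to $1$ outside $O$. Then
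\[
\int_{\C\setminus(O\cup X^*)}(\lambda_{X^*\cup L}^2-\lambda_{X^*}^2)\,dA\le\int u\,\Delta\chi\,dA,
\]
and the right-hand side is bounded independently of $X$. Since $X\cup V\subset X^*\cup L$, the lemma follows.
\end{proof}

Lastly, a standard surgery (see \cite[Chapter 4]{BF}) removes alternative (ii) from Definition~\ref{def:free}. We check that it can be done in infinitely many basins at once.

\begin{lem}\label{lem:surgery}
Let $V$ be a free singular set for $f$, with constants $d,R$. There are a transcendental meromorphic map $\tilde f$ and a quasiconformal homeomorphism $h$ of $\clC$ fixing $\infty$, such that $h(V)$ is a reduced free singular set for $\tilde f$ and $h(J(f))=J(\tilde f)$. On every wandering or Baker domain of $f$, the map $h$ is conformal and satisfies $h\circ f=\tilde f\circ h$.
\end{lem}

\begin{proof}
Fix $t\in(\tanh(R/2),1)$ and put $\Delta=\D(0,t)$. On a $(d,R)$-basin $B$, a Riemann map conjugates $f$ to a Blaschke product $b$ of degree $k\in[2,d]$ with $b(0)=0$. Its critical points and critical values lie in $\Delta$. So $\Delta'=b^{-1}(\Delta)$ is an analytic Jordan domain containing $\overline\Delta$. The modulus of $\D\setminus\overline{\Delta'}$ is $1/k$ times that of $\D\setminus\overline\Delta$. Hence the hyperbolic diameter of $\Delta'$ is bounded in terms of $d$ and $t$. Since $\Delta'$ contains the zeros of $b$, the possible maps $b$ form a compact family.

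Replace $b$ by $\zeta^k$ on $\overline\Delta$, and on $\overline{\Delta'}\setminus\Delta$ by a quasiregular covering of degree $k$ onto $\overline\Delta\setminus\D(0,t^k)$ with matching boundary values. By compactness, the dilatation can be bounded independently of $B$.

Let $T_B\subset B$ correspond to $\overline{\Delta'}$, and let $\xi_B$ be the fixed point in $B$. By Koebe's distortion theorem, $|x-\xi_B|\le C\dist(x,\bd B)$ for $x\in T_B$, with $C$ independent of $B$. The right-hand side is bounded when $x$ lies in a given bounded set, and the fixed points of $f$ are discrete. So only finitely many $T_B$ meet any bounded set. Making the replacement in all $(d,R)$-basins thus gives a quasimeromorphic map $G$ of $\C$, equal to $f$ outside the closed set $\bigcup_BT_B$, with $G(T_B)\subset T_B$.

An orbit of $G$ passes at most once through the open annuli where $G$ is not holomorphic. Hence $G$ has an invariant Beltrami coefficient of norm less than $1$, vanishing outside the iterated preimages of the basins. Let $h$ integrate it and put $\tilde f=h\circ G\circ h^{-1}$. This map is meromorphic, and it is transcendental because points of $J(f)$ have the same preimages under $G$ as under $f$.

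The set $h(F(f))$ is invariant under $\tilde f$, so it lies in $F(\tilde f)$ by Montel's theorem. The map $h$ sends repelling cycles to repelling cycles, so $h(J(f))=J(\tilde f)$. In each $h(B)$ the only critical point of $\tilde f$ is fixed and has degree at most $d$. The other critical points correspond to those of $f$. Finally, a curve tending to $\infty$ on which $G$ has a finite limit eventually avoids all the $T_B$, because $G(T_B)\subset T_B$ and these compact sets form a locally finite family. So that limit is an asymptotic value of $f$. Therefore $h(V)$ is a reduced free singular set for $\tilde f$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

Wandering and Baker domains are both handled by the following proposition.

\begin{prop}\label{prop:discs}
Let $V$ be a reduced free singular set for $f$, and let $O\subset\clC$ be an open set containing $V'$. Call a closed hyperbolic disc $K$ in a simply connected wandering or Baker domain \emph{admissible} if all iterates of $f$ are injective on $K$, and the sets $K_n=f^n(K)$, $n\ge0$, are pairwise disjoint and disjoint from $O$. Then the hyperbolic radii of admissible discs are bounded.
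\end{prop}

\begin{proof}
Let $Z$ be the set of critical points $c$ with $f(c)\in\C\setminus V$. These are superattracting fixed points without a finite accumulation point, and $S(f)\subset V\cup Z$. Let $X_0$ consist of $\infty$ and two repelling cycles, and put $X=X_0\cup Z$. Wandering and Baker domains are disjoint from $X$. Let $C$ be the constant given by Lemma~\ref{lem:area} for $X_0$, $V$ and $O$.

\smallskip
\emph{Step 1. Every admissible disc $K$ satisfies}
\begin{equation}\label{eq:area}
\liminf_{n\to\infty}\area_X(K_n)\ge\area_{J(f)}(K)-C.
\end{equation}
This step is the argument of \cite{Ye1}. Let $E$ be a finite union of repelling cycles and $X_E=X\cup E$. The map $f$ is a covering over the complement of $X_E\cup V$. The preimage of this complement misses $X_E$, since $f(X_E\cap\C)\subset X_E$. By the Schwarz--Pick lemma and the injectivity of $f$ on $K_n$,
\[
\area_{X_E}(K_n)\le\area_{X_E\cup V}(K_{n+1})=\area_{X_E}(K_{n+1})+\int_{K_{n+1}}(\lambda_{X_E\cup V}^2-\lambda_{X_E}^2)\,dA.
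\]
Here we ignore the finite set $V\cap K_{n+1}$. The sets $K_n$ are disjoint and avoid $O$. Summing over $n$ and using Lemma~\ref{lem:area}, we get
\[
\area_{X_E}(K_n)\ge\area_{X_E}(K)-C\ge\area_{X_0\cup E}(K)-C\qquad\text{for all }n.
\]
Lemma~\ref{lem:area}, with $E$ in place of $V$ and $O=\emptyset$, shows that $\lambda_{X_E}^2-\lambda_X^2$ is integrable. So $\area_{X_E}(K_n)-\area_X(K_n)\to0$, and
\[
\liminf_{n\to\infty}\area_X(K_n)\ge\area_{X_0\cup E}(K)-C.
\]
Letting $E$ increase to a dense subset of $J(f)$ gives \eqref{eq:area}.

\smallskip
Suppose from now on that there are admissible discs of arbitrarily large radius.

\smallskip
\emph{Step 2. Large admissible discs escape, and $V$ is bounded.}
If the radius of $K$ is large, the right-hand side of \eqref{eq:area} is positive. Bounded sets have finite $\area_X$, because $X\cap\C$ is discrete and cusps have finite area. So a bounded set contains only finitely many $K_n$. The spherical diameter of $K_n$ tends to $0$, since all limit functions in wandering and Baker domains are constant. Hence $K_n\to\infty$. As $K_n$ avoids the open set $O$, we have $\infty\notin V'$, which means that $V$ is bounded.

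\smallskip
\emph{Step 3. Passage to a limit.}
Choose admissible discs $\psi_j(\overline{\D(0,r_j)})$, where $\psi_j$ is a Riemann map from $\D$ onto a Fatou component and $r_j\to1$. Put $\Phi_j=f^{n_j}\circ\psi_j$ and $\Psi_j=f\circ\Phi_j$, and use the notation \eqref{eq:norm}. By Steps 1 and 2 we can take $n_j$ so large that $b_j\to\infty$ and
\begin{equation}\label{eq:deficit}
\int_{\D(0,r_j)}\bigl(\rho_\D^2-(\Phi_j^*\lambda_X)^2\bigr)\,dA\le C+1.
\end{equation}
The integrand is non-negative. Lift $\Phi_j\colon\D\to\clC\setminus X$ to the universal cover, obtaining $h_j\colon\D\to\D$ with $h_j(0)=0$ and $h_j^*\rho_\D=\Phi_j^*\lambda_X$. Pass to a subsequence so that $h_j\to h$, $\alpha_j\to\alpha$ and $\beta_j\to\beta$. Write $\|Dh\|=h^*\rho_\D/\rho_\D\le1$. By \eqref{eq:deficit} and Fatou's lemma,
\begin{equation}\label{eq:deficit2}
\int_\D(1-\|Dh\|^2)\rho_\D^2\,dA<\infty.
\end{equation}
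In particular $h$ is not constant, so it is univalent by Hurwitz's theorem.

We claim that $\|Dh\|\equiv1$. The self-maps of $\D$ which fix $0$ and have derivative of modulus at most $1-\varepsilon$ there form a compact family containing no automorphism. So if $\|Dh(\zeta)\|\le1-\varepsilon$, the hyperbolic disc of radius $1$ about $\zeta$ contributes to \eqref{eq:deficit2} at least a positive amount depending only on $\varepsilon$. It follows that $\|Dh(\zeta)\|\to1$ as $|\zeta|\to1$. The function $-\log\|Dh\|\ge0$ has Laplacian $\rho_\D^2-(h^*\rho_\D)^2\ge0$. By the maximum principle it vanishes, as claimed. Evaluating at $0$, we obtain
\begin{equation}\label{eq:two}
|s_j|\lambda_X(a_j)\to2.
\end{equation}

\smallskip
\emph{Step 4. The sets $X_j=\{(p-a_j)/s_j:p\in X\cap\C\}$ satisfy $\dist(x,X_j)\to0$ for every $x\in\bd\alpha(\D)$.}
Put $W=\alpha(\D)$. If the claim fails, some disc $\D(x,\eta)$ with $x\in\bd W$ misses $X_j$ along a subsequence. Each compact subset of $W$ lies in $\alpha_j(\D)$ for large $j$, and $\alpha_j(\D)$ misses $X_j$. So each compact subset of the hyperbolic domain $W^*=W\cup\D(x,\eta)$ misses $X_j$ for large $j$ in the subsequence. Along it,
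\[
\limsup|s_j|\lambda_X(a_j)=\limsup\rho_{\C\setminus X_j}(0)\le\rho_{W^*}(0)<\rho_W(0)=2,
\]
contrary to \eqref{eq:two}.

\smallskip
\emph{Step 5. Conclusion.}
Put $Y=V\cup(X_0\cap\C)$. This set is bounded by Step 2. Every finite point of $X$ is fixed or is mapped into $Y$. So hypothesis (ii) of Proposition~\ref{prop:rigid} holds by Step 4, while hypothesis (i) holds by admissibility. Take distinct points $y,y'\in\bd\beta(\D)$. By the proposition, both $b_j+t_jy$ and $b_j+t_jy'$ lie within $o(|t_j|)$ of the bounded set $Y$. Subtracting, we see that $t_j$ is bounded. Then $b_j$ is bounded too, which contradicts $b_j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm C]
By Lemma~\ref{lem:surgery}, we may assume that $V$ is reduced. Let $Z$ be as in the preceding proof. Suppose that $U$ is a wandering or Baker domain with $\Lambda(U)\cap V'=\emptyset$. Choose an open set $O\supset V'$ whose closure misses $\Lambda(U)$.

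For $z\in U$ and $R>0$, let $B_n(z,R)$ be the open hyperbolic disc of radius $R$ about $f^n(z)$ in $U_n$. The Riemann maps $\D\to U_n$ sending $0$ to $f^n(z)$ omit $J(f)$, so they form a normal family. Their limit functions take a value in $J(f)$ and are therefore constant. Hence the spherical diameter of $B_n(z,R)$ tends to $0$, and
\begin{equation}\label{eq:avoid}
B_n(z,R)\cap O=\emptyset\qquad\text{for all large }n.
\end{equation}
Also $f(B_n(z,R))\subset B_{n+1}(z,R)$, by the Schwarz--Pick lemma.

(a) Let $U$ be wandering, and fix $z\in U$ and $R>0$. The domains $U_n$ miss $Z$, and for large $n$ they miss the finite set $V\setminus O$. By \eqref{eq:avoid}, there is $n_0$ such that for $n\ge n_0$ the simply connected domain $B_n(z,2R)$ misses $S(f)\cup O$. So $f$ is injective on $B_n(z,2R)$ for $n\ge n_0$, and the closure of $B_{n_0}(z,R)$ is admissible. Since $R$ is arbitrary, this contradicts Proposition~\ref{prop:discs}.

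(b) Let $U$ be a Baker domain of period $p$. Cowen's theorem \cite{cowen}, transferred to $U$ by a Riemann map, provides a model for $f^p$ on $U$. It consists of $\Omega\in\{\C,\HH\}$, an automorphism $M$ of $\Omega$ without fixed points, and a holomorphic map $\sigma\colon U\to\Omega$ with $\sigma\circ f^p=M\circ\sigma$. Moreover, $\sigma$ is injective on a domain $U^*\subset U$ with $f^p(U^*)\subset U^*$, and every compact subset of $\Omega$ is mapped into $\sigma(U^*)$ by all high iterates of $M$. The domain $U$ is called doubly parabolic when $\Omega=\C$.

Suppose that there is a model with $\Omega=\HH$. We may take $M(y)=y\pm1$, or $M(y)=ay$ with $a>1$. Given $R>0$, choose $y\in\HH$ so close to $1$ that the hyperbolic distance from $y$ to $M^k(y)$ exceeds $2R$ for all $k\ge1$. Let $\Delta_l$ be the open hyperbolic disc of radius $R+1$ about $M^l(y)$. For large $l$ we have $\Delta_l\subset\sigma(U^*)$. Then $\Delta_l^*=(\sigma|_{U^*})^{-1}(\Delta_l)$ is a component of $\sigma^{-1}(\Delta_l)$. Let $w_l\in\Delta_l^*$ be the preimage of $M^l(y)$, so that $w_{l+1}=f^p(w_l)$.

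Let $K$ be the closed hyperbolic disc of radius $R$ about $w_l$ in $U$. By the Schwarz--Pick lemma, $\sigma(K)$ lies within distance $R$ of $M^l(y)$. As $K$ is connected, $K\subset\Delta_l^*$. Thus the maps $\sigma\circ f^{pk}=M^k\circ\sigma$, $k\ge0$, are injective on $K$ and have pairwise disjoint images. It follows that all iterates of $f$ are injective on $K$ and have pairwise disjoint images. The points $w_l$ lie on one orbit, so by \eqref{eq:avoid} these images avoid $O$ if $l$ is large. Hence $K$ is admissible, again contradicting Proposition~\ref{prop:discs}. So $U$ is doubly parabolic.

If the cycle contained no point of $V$, it would miss $S(f)$. Each map $f\colon U_n\to U_{n+1}$ would then be conformal, and $f^p$ would be an automorphism of $U$. A Riemann map $U\to\HH$ would give a model with $\Omega=\HH$, which we have excluded.
\end{proof}

\begin{rem}
The proof uses the simple connectivity of the components and the bound $d$ in Definition~\ref{def:free}. We do not know whether Theorem~C holds for multiply connected components, or with fixed critical points of unbounded degree. Neither question affects Theorem~A.
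\end{rem}

\begin{proof}[Proof of Theorem~\rm A]
At a zero of $g$ of multiplicity $k\ge2$ we have $N_g'=1-1/k\ne0$. The other zeros of $g'$ are poles of $N_g$. So by \eqref{eq:N'}, a critical point $c$ with $N_g(c)\in\C\setminus V(g)$ is a simple zero of $g$ with $g''(c)\ne0$. Such a point is fixed and has local degree $2$. Thus $V(g)$ is a reduced free singular set. All Fatou components of $N_g$ are simply connected by \cite[Main Theorem]{BFJK-conn}. Now apply Theorem~C, noting that $V(g)'=\emptyset$ in case (a) and $\infty\notin V(g)'$ in case (b).
\end{proof}

\begin{proof}[Proof of Corollary~\rm B]
By Theorem~A there are no wandering or Baker domains, and by simple connectivity there are no Herman rings. The closure of $P(N_g)$ in $\C$ consists of zeros of $g$ and finitely many orbits converging to zeros. So it lies in the Fatou set, which rules out Siegel discs. Every attracting or parabolic cycle attracts a singular value, and hence is a zero of $g$ (see \cite[Section 4.3]{survey} for these two facts). Therefore $F(N_g)$ is the union of the basins of the zeros. It is non-empty, so it is dense.
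\end{proof}

\begin{proof}[Proof of Theorem~\rm D]
Put $f=N_g$ and $Y=P_0(g)$. Then $f(Y)\subset Y\cup\{\infty\}$. If $Y$ meets some $U_n$, it meets all later ones and there is nothing to prove. So assume that it meets none. Every point of $P(f)$ lies in $Y$ or is an attracting fixed point. Hence $P(f)$ misses every $U_n$, and the maps $f\colon U_n\to U_{n+1}$ between these simply connected domains are conformal.

Suppose that $\dist(Y,U_{n_j+1})\ge c\dist(f^{n_j+1}(z),\bd U_{n_j+1})$ for some $c>0$ and $n_j\to\infty$. Let $\psi\colon\D\to U$ be a Riemann map with $\psi(0)=z$. Put $\Phi_j=f^{n_j}\circ\psi$ and $\Psi_j=f\circ\Phi_j$, and pass to a subsequence as in \eqref{eq:norm}, with $r_j=1$. By Carath\'eodory's kernel theorem, every $y\in\bd\beta(\D)$ is a limit of points of $\bd\beta_j(\D)$. With \eqref{eq:koebe}, this gives $\dist(b_j+t_jy,Y)\ge c|t_j|/5$ for large $j$. We get a contradiction with Proposition~\ref{prop:rigid} once we verify its hypothesis (ii).

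For this we use \cite[Lemma 2.1]{BFJK}, which gives the following. Let $\varepsilon>0$ and $M\ge1$. If $n$ is large and a curve $\gamma$ of length $\ell(\gamma)\le M\dist(f^n(z),\bd U_n)$ joins $f^n(z)$ to $\bd U_n$, then some point of $P(f)$ is at distance less than $\varepsilon\ell(\gamma)$ from $\gamma$.

We work in the rescaled coordinate in which $U_{n_j}$ is $\alpha_j(\D)$. Let $x\in\bd\alpha(\D)$ and $\eta>0$. Take a polygonal path $\gamma_0$ in $\alpha(\D)$ from $0$ to a point of $\D(x,\eta)$. There is $\eta'\in(0,\eta)$ such that, for large $j$, the $\eta'$-neighbourhood of $\gamma_0$ lies in $\alpha_j(\D)$. By the kernel theorem, for large $j$ we can extend $\gamma_0$ to $\bd\alpha_j(\D)$ by a segment of length at most $2\eta$. The extended paths have bounded length, and $\dist(0,\bd\alpha_j(\D))\ge1/4$. So for large $j$ the quoted lemma gives a point of $P(f)$ at distance less than $\eta'$ from the extended path. This point is not in $\alpha_j(\D)$. It is therefore within $\eta'$ of the added segment, and so within $4\eta$ of $x$. It is fixed or is mapped into $Y\cup\{\infty\}$. Since $\eta$ is arbitrary, hypothesis (ii) holds.
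\end{proof}

\section{Examples}\label{sec:ex}

If $g$ has finite order, then so does $N_g$, and the asymptotic values can be controlled by the critical values. By the Denjoy--Carleman--Ahlfors theorem, the inverse of a meromorphic function of finite order has finitely many direct singularities. By the theorem of Bergweiler and Eremenko \cite{BE}, each indirect singularity lies over an accumulation point of critical values. These two results give the following.

\begin{lem}\label{lem:BE}
A meromorphic function of finite order whose critical values have no finite accumulation point has finitely many asymptotic values.
\end{lem}

The next criterion allows infinitely many inflection points, provided they are close to zeros.

\begin{prop}\label{prop:sine}
Let $g$ be entire of finite order. Suppose that for each sufficiently large zero $c$ of $g''$ we have $g'(c)\ne0$, and that there are numbers $\sigma_c\in\C\setminus\{0\}$ such that $\sigma_c/c\to0$ and
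\[
G_c(\zeta):=\frac{g(c+\sigma_c\zeta)}{\sigma_cg'(c)}\to\sin\zeta
\]
locally uniformly, as $c\to\infty$ through the zeros of $g''$. Then $N_g$ has a finite free singular set.
\end{prop}

\begin{proof}
In the coordinate $\zeta$, the map $N_g$ becomes $N_{G_c}$, which tends to $\zeta-\tan\zeta$ uniformly on $\D$. The limit maps $\overline{\D(0,1/2)}$ into $\D(0,1/4)$, and its only critical point in that disc is $0$, of multiplicity two. Put $D_c=\D(c,|\sigma_c|/2)$. If $c$ is large, it follows that $D_c$ lies in an invariant attracting component $B_c$, whose fixed point $\xi_c$ satisfies $|\xi_c-c|<|\sigma_c|/4$. By Hurwitz's theorem, $D_c$ contains two critical points of $N_g$, counted with multiplicity, and $c$ is the only zero of $g''$ in $D_c$.

In particular $N_g(c)\to\infty$. The remaining finite critical values are zeros of $g$, with finitely many exceptions. So $N_g$ has finitely many asymptotic values, by Lemma~\ref{lem:BE}.

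Distinct large zeros $c,c'$ of $g''$ give distinct components. Indeed, if $\xi_c=\xi_{c'}$ and, say, $|\sigma_{c'}|\le|\sigma_c|$, then $c'\in D_c$ and so $c'=c$. Hence, for all but finitely many $c$, the component $B_c$ contains no asymptotic value and no zero of $g''$ other than $c$. Its critical points are then among $c$ and $\xi_c$. They have total multiplicity two and lie within hyperbolic distance $\log3$ of $\xi_c$. Since $B_c$ is simply connected, Lemma~\ref{lem:proper} and the Riemann--Hurwitz formula show that it is a $(3,\log3)$-basin. The finite asymptotic values, together with the finite values of $N_g$ at the finitely many remaining zeros of $g''$, therefore form a free singular set.
\end{proof}

\begin{proof}[Proof of Theorem~\rm E]
By Theorem~C, it suffices to find a finite free singular set.

(a) By \eqref{eq:N'}, a critical point with finite value which is not a zero of $g''/g$ is a simple zero of $g$ at which $g''$ has at most a simple zero. It is thus a fixed point of local degree at most $3$. In particular the critical values have no finite accumulation point. By Lemma~\ref{lem:BE}, the finite asymptotic values and the finite values of $N_g$ at the zeros of $g''/g$ form a finite free singular set.

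(b) Let $A_0(z)\sim a z^k$ as $z\to\infty$, where $a\ne0$. If $k\le-2$, then $A_1(z)=o(1/z)$, so $\infty$ is at worst a regular singular point. Then $g$ is a polynomial and $N_g$ is rational, which we have excluded. So $k\ge-1$.

At a large zero $c$ of $g''$ we have $A_1(c)g'(c)+A_0(c)g(c)=0$. Hence $g'(c)\ne0$, since otherwise $g(c)=0$ and $g\equiv0$. Put $\sigma_c=A_0(c)^{-1/2}$, so that $\sigma_c=O(|c|^{1/2})$. Then
\[
G_c''+\sigma_cA_1(c+\sigma_c\zeta)\,G_c'+\sigma_c^2A_0(c+\sigma_c\zeta)\,G_c=0,\qquad G_c(0)=-\sigma_cA_1(c),\quad G_c'(0)=1.
\]
As $c\to\infty$, the two coefficients tend locally uniformly to $0$ and $1$ respectively, and $G_c(0)\to0$. So $G_c(\zeta)\to\sin\zeta$, and Proposition~\ref{prop:sine} applies.

(c) Cauchy's estimates give $g'(z)=\cos z+o(e^{|\operatorname{Im}z|})$ and $g''(z)=-\sin z+o(e^{|\operatorname{Im}z|})$. Hence $\dist(c,\pi\Z)\to0$ as $c\to\infty$ through the zeros of $g''$, and Proposition~\ref{prop:sine} applies with $\sigma_c=1$.
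\end{proof}

\end{document}
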